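# Boundedness and termination are harder than coverability: tight space bounds for Petri nets and recursive Petri nets

Claude

*Autonomous unpublished manuscript*

## Abstract

Finkel, Haddad and Khmelnitsky proved that coverability, termination, boundedness and finiteness are EXPSPACE-complete for recursive Petri nets. We determine the space complexity of these problems up to a constant factor in the exponent. For nets with $d$ places it is $2^{\Theta(d)}$ for coverability and $2^{\Theta(d\log d)}$ for the other three, up to factors polynomial in the input length.

The main contribution is the $2^{\Omega(d\log d)}$ lower bound, which is unconditional and holds for ordinary Petri nets. It improves Lipton's $2^{\Omega(d)}$ bound of 1976 and matches the upper bound of Rosier and Yen. It answers negatively the question of Künnemann, Mazowiecki, Schütze, Sinclair-Banks and Węgrzycki of whether the factor $\log d$ can be removed for boundedness.

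## 1. Introduction

Throughout, $d\ge 2$ is the number of places, $L$ is the input length, and logarithms are binary. A *self-covering run* of a Petri net is a run $m_0\xrightarrow{\alpha}m\xrightarrow{\beta}m'$ from the initial marking, with $\beta$ nonempty and $m'\ge m$. Such runs witness non-termination. Those with $m'\ne m$ witness unboundedness.

### Previously known results

**Recursive Petri nets (RPNs).** Finkel, Haddad and Khmelnitsky [5] proved that the four problems are EXPSPACE-complete. Their explicit space bound, for the cut problem to which they reduce coverability, is $2^{O(\eta\log\eta)}$, where $\eta$ is the size of the whole instance. Their lower bounds are inherited from Petri nets.

**Petri nets and vector addition systems with states (VASS).**

- Lipton [10] proved a $2^{\Omega(d)}$ space lower bound, and Rackoff [11] proved membership in EXPSPACE.
- For boundedness, Rosier and Yen [12] refined these to a lower bound with exponent $\Omega(d)$ and an upper bound with exponent $O(d\log d)$. In unary encoding, unboundedness has witnesses of length $L^{2^{O(d\log d)}}$.
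- Künnemann et al. [9] closed the corresponding gap for coverability by lowering the upper bound to $2^{O(d)}$. For boundedness they wrote: "We leave the same improvement, to eliminate the same twice-exponentiated $\log(d)$ factor, as an open problem."
- Czerwiński et al. [1] recently replaced $d$ by the geometric dimension $g\le d$ in both witness bounds. Their bound for unboundedness, $L^{2^{O(g\log g)}}$, retains the logarithm.

To our knowledge, no lower bound beyond $2^{\Omega(d)}$ was known for any of the four problems, in either model.

### New results

**Theorem 1.** There is a constant $\varepsilon>0$ such that the following hold.

1. Termination, boundedness and finiteness of RPNs are decidable in space $2^{O(d\log d)}L^{O(1)}$. None of them is decidable in nondeterministic space $2^{\varepsilon d\log d}L^{O(1)}$, even for ordinary Petri nets in unary encoding.
2. Coverability of RPNs, with arbitrary initial and target trees, is decidable in space $2^{O(d)}L^{O(1)}$. This matches Lipton's lower bound.
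3. In the binary encoding of Section 2, termination, boundedness and finiteness are complete for $\mathrm{ESPACE}=\mathrm{DSPACE}(2^{O(L)})$ under polynomial-time reductions with linear output length. This holds for RPNs and for Petri nets. These problems are not decidable in space $2^{\varepsilon L}$, whereas coverability is decidable in space $2^{O(L/\log L)}$.

In particular, no polynomial-time reduction from boundedness or termination to coverability keeps the number of places linear.

**Theorem 2.** There is a constant $\varepsilon>0$ such that the following hold for every sufficiently large fixed $d$, for unary Petri nets with at most $d$ places.

1. There are arbitrarily large unbounded nets in which every self-covering run has length at least $L^{2^{\varepsilon d\log d}}$.
2. Under the Exponential Time Hypothesis (ETH), neither boundedness nor termination is decidable in time $O(L^{2^{\varepsilon d\log d}})$.

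A Petri net with $d$ places becomes a $d$-dimensional VASS when each transition is split into a consuming and a producing step. So the lower bounds hold for VASS too, and the bounds on unboundedness witnesses in [1, 12] are optimal up to the constant in the top exponent.

### The idea, and credit

Lipton's construction is a tower of levels. Each level uses $O(1)$ new counters to square the bound up to which zero tests can be simulated. We raise the bound to the $k$-th power at each level. Verifying one level takes about $k$ auxiliary counters, but all levels can share them. Thus $k$ levels reach the bound $n^{k^k}$ with $O(k)$ counters.

The shared counters hold the coefficients of a polynomial $F$. If $N_j$ is the bound at level $j$, then level $j+1$ changes $F$ by multiples of $(X-N_0)\cdots(X-N_{j-1})$. Once the lower levels work correctly, level $j+1$ cannot increase $F(N_j)$, and each of its errors decreases $F(N_j)$. The coefficients are bounded, so an infinite run contains only finitely many errors. This suffices for termination and boundedness. It gives nothing for coverability, where one error can be fatal.

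Levels, complementary counters and subroutines come from Lipton [10]; see also Esparza's exposition [4]. Our initialisation is a standard weak computation. Checking many one-sided errors with one linear quantity is an idea from reachability lower bounds [2, 3]. The new ingredient is the sharing of counters through polynomials. The upper bounds for RPNs refine the returning transitions and the abstract graph of [5], without adding places for the vertices of the input trees.

## 2. Definitions and cited results

A *Petri net* has a finite set $P$ of places, an initial marking in $\mathbb N^P$, and finitely many transitions $t$, each with vectors $W^-(t),W^+(t)\in\mathbb N^P$. Firing $t$ at a marking $m\ge W^-(t)$ gives $m-W^-(t)+W^+(t)$.

A *state* of an RPN is either empty or a finite rooted tree whose vertices, called *threads*, and edges are labelled by markings. There are three kinds of transition. A thread $v$ with marking at least $W^-(t)$ may fire $t$, with the following effect.

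- An *elementary* transition changes the marking of $v$ as in a Petri net.
- An *abstract* transition subtracts $W^-(t)$ from $v$. It creates a child of $v$ with a specified marking $\Omega(t)$, along an edge labelled $W^+(t)$.
- A *cut* transition deletes the subtree of $v$. If $v$ has a parent, the label of the edge above $v$ is added to the parent's marking.

Given an initial state $s_0$, the four problems are as follows.

- *Termination:* are all runs finite?
- *Boundedness:* is there a common bound on the markings of all threads in all reachable states?
- *Finiteness:* are there finitely many reachable states, up to renaming threads?
- *Coverability:* does a given state $s_f$ embed into a reachable state? An embedding is an injective map on threads that sends edges to edges and decreases no vertex or edge label.

A Petri net is an RPN with one thread and only elementary transitions. For Petri nets, boundedness and finiteness coincide.

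**Encoding.** A vector is written as the list of its nonzero entries, each a pair (place number, value) in binary. Thus a net is given by its list of weighted arcs. In the *unary* encoding the values are written in unary. Places that occur nowhere are omitted. The input then contains $d$ distinct place numbers, so

$$d\log d=O(L),\qquad d=O(L/\log L).\tag{1}$$

We use two published bounds. Consider a $d$-dimensional VASS instance with at most $2^\ell$ states and transitions, in which all numbers have absolute value at most $2^\ell$.

- **Fact A** [9]. Coverability is decidable in nondeterministic space $2^{O(d)}\ell$.
- **Fact B** [12]. Boundedness is decidable in nondeterministic space $2^{O(d\log d)}\ell$.

Fact B also applies to termination: add a counter that counts steps and use König's lemma. By Savitch's theorem, both bounds hold deterministically with $\ell^2$ in place of $\ell$.

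A *three-counter machine* is a nondeterministic finite automaton with nonnegative counters $x_1,x_2,x_3$, initially zero. Each instruction either adds an integer constant to a counter or tests a counter for zero. The machine *accepts within $B$* if it has an accepting computation of at most $B$ steps in which no counter exceeds $B$.

## 3. The simulation

**Theorem 3.** There is an absolute constant $\kappa$ with the following property. Let $A$ be a three-counter machine with $\mu$ states and instructions in total, whose constants have $\lambda$ bits in total. Let $n\ge2$, and let $k\ge8$ be a power of two. In time polynomial in $k+\mu+\lambda+\log n$ one can construct a Petri net with at most $\kappa k$ places for which the following are equivalent:

- (i) $A$ accepts within $n^{k^k}$;
- (ii) the net is unbounded;
- (iii) the net has an infinite run.

Every self-covering run of the net has length at least $n^{k^k}$. The binary length of the net is

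$$O\big((k+\mu)\log(k+\mu)+\lambda+\log n\big).$$

If all constants of $A$ are $\pm1$, its unary length is $O((k+\mu)^2+n)$.

We describe the net as a program and translate it in Section 3.6. An update such as `[u--, v++]` is atomic, and blocks if a counter would become negative. The statement `loop {B}` repeats `B` a nondeterministically chosen number of times. Counters are never tested for zero directly.

Put

$$N_j=n^{k^j},\qquad P_0(X)=1,\qquad P_{j+1}(X)=(X-N_j)P_j(X).$$

Then $N_{j+1}=N_j^k$. Since the $N_j$ increase strictly, $P_j(N_j)>0$.

### 3.1 Counters and initialisation

A *register* is a triple of counters, and its *mass* is their sum. The program has the following counters:

- for $1\le j<k$, one register $(u_j,v_j,w_j)$ of *level $j$*;
- four registers $(\bar x_i,x_i,y_i)$, $0\le i\le3$, of *level $k$*;
- coefficient counters $z_e,\bar z_e$ for $0\le e<2k$;
- auxiliary counters $a,b,c,c',g$, and a counter $\mathit{out}$.

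Initially $a=n$ and all other counters are zero. Define the macro

```
Square:
  loop { [a--, b++, c++] };  [b--]
  loop { [b--];  loop { [c--, c'++, a++] };  loop { [c'--, c++] } }
  loop { [c--, a++] }
```

For $j<k$, let `Fill_j` increment $u_j$. Let `Fill_k` increment all four $\bar x_i$, and let `Fill_{k+1}` increment all $z_e$ and $\bar z_e$. The program `Init` consists of the following stages, written out for $j=1,\dots,k+1$:

```
  [g += log k];  loop { [g--]; Square }
  loop { [a--, c++, Fill_j] };  loop { [c--, a++] }
```

**Lemma 4.** `Init` has no infinite execution. When it ends, every register of level $j$ has mass at most $N_j$, and all $z_e,\bar z_e$ have a common value $H$. In some execution, every register of level $j$ ends as $(N_j,0,0)$ for each $j$, and $H=N_{k+1}$.

*Proof.* Each loop decrements a counter that its body does not increase. So all executions are finite.

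Suppose `Square` starts with $a+b+c+c'\le S$, where $S\ge1$. After its first line, $b\le S-1$ and $a+c+c'\le S$. Suppose the outer loop of the second line runs $i$ times. The remaining value of $b$ satisfies $i+b\le S-1$. Each iteration preserves $c+c'$ and adds at most $S$ to $a$. The third line preserves the total. Hence the final total is at most $S+iS+b\le S^2$.

At most $j\log k$ squarings occur up to stage $j$, and the rest of `Init` preserves $a+b+c+c'$. So `Fill_j` is executed at most $n^{2^{j\log k}}=N_j$ times.

If every loop runs as long as possible, `Square` takes $(a,b,c,c')=(S,0,0,0)$ to $(S^2,0,0,0)$, and `Fill_j` is executed exactly $N_j$ times. ∎

Every update after `Init` will preserve all masses and all sums $z_e+\bar z_e$. Define

$$F(X)=\sum_{e=0}^{2k-1}(z_e-H)X^e.$$

Then $F=0$ when `Init` ends, and from then on **all coefficients of $F$ lie in $[-H,H]$**.

### 3.2 Procedures

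There are procedures `Add_j(σ,e)` for $0\le j<k$, where $\sigma=\pm1$, and procedures `Move_j(u,v,w)` for $1\le j\le k$, where $u,v,w$ are the counters of a register of level $j$. The index $j$ is the *level* of the procedure.

The macro `Repeat_0 {B}` is an ordinary for-loop that executes `B` exactly $N_0=n$ times. For $1\le j<k$, define

```
Repeat_j {B}:
  Move_j(u_j,v_j,w_j);  loop { [v_j--, u_j++]; B }
  Move_j(u_j,v_j,w_j);  loop { [v_j--, u_j++] }
```

The procedures are as follows.

```
Add_0(σ,e):
  [z_e += σ, z̄_e -= σ]

Add_{j+1}(σ,e):
  Add_j(σ,e+1);  Repeat_j { Add_j(-σ,e) }

Move_{j+1}(u,v,w):
1  Add_j(-1,k)
2  [u--, v++];  Add_j(+1,0)
3  for e = k-1 down to 0:
4     loop { [v--, w++] }
5     loop { [w--, u++];  Add_j(-1,0)
6            Add_j(+1,e+1)
7            Repeat_j { [u--, v++];  Add_j(+1,0)
8                       Add_j(-1,e) } }
```

By downward induction on $j$, every call `Add_j(σ,e)` has $0\le e\le 2k-1-j$. So the required coefficient counters exist.

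### 3.3 The main program

Let `Zero(i)` stand for `Move_k(x̄_i,x_i,y_i); Move_k(x_i,x̄_i,y_i)`. The main program runs `Init` and then repeats the following *pass* forever.

1. For $i=0,1,2,3$, execute `loop { [x_i--, x̄_i++] }; Zero(i)`.
2. Simulate $A$ from its initial state. Precede each instruction by the clock tick `[x̄_0--, x_0++]`. Simulate adding $\nu$ to counter $i$ by `[x_i += ν, x̄_i -= ν]`, and a zero test by `Zero(i)`.
3. On reaching an accepting state, execute `[out++]` and end the pass.

We record three structural facts.

- **(S1)** The main program calls only procedures of level $k$, and level $j+1$ calls only level $j$. Hence, for each $j$, the invocations of level $j$ are disjoint in time, and $F$ changes only inside them.
- **(S2)** `Add_j` touches no register of level $j$ or higher. Among those registers, `Move_j` touches only its argument. In particular, the body of a `Repeat_j` never touches the register of level $j$.
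- **(S3)** No invocation and no pass has an infinite execution.

(S1) and (S2) are read off the code. For (S3), use induction on the level. By (S2), each `loop` decrements a counter that its body does not increase. In step 2 of a pass, each simulated instruction decrements $\bar x_0$, and nothing increases it.

### 3.4 Infinite runs are eventually correct

For a completed invocation, let $\Delta F$ be its net change to $F$. Call the invocation *exact* in the following cases:

- it is `Add_j(σ,e)`, and $\Delta F=\sigma X^eP_j$;
- it is `Move_j(u,v,w)`, it takes $(u,v,w)$ from $(N_j,0,0)$ to $(0,N_j,0)$, and $\Delta F=0$.

**Lemma 5.** Let $0\le j<k$. Consider a completed invocation of level $j+1$ in which all invocations of level $j$ are exact.

(a) If it is an `Add`, then it is exact. In particular $\Delta F(N_j)=0$.

(b) If it is `Move_{j+1}(u,v,w)`, let $\delta$ be the net decrease of $u$. Then $\delta\le N_{j+1}$ and

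$$\Delta F(N_j)=P_j(N_j)\,(\delta-N_{j+1}).$$

If $\delta=N_{j+1}$, the invocation is exact.

*Proof.* Write $N=N_j$. We first show that every `Repeat_j` in the invocation executes its body exactly $N$ times, and makes no other net change to $F$. For $j=0$ this is the definition. For $j\ge1$, both of its `Move` calls are exact, so they have $\Delta F=0$. Moreover $u_j=0$ after the first call and $u_j=N$ before the second. By (S2), $u_j$ increases by exactly one per iteration in between.

(a) We have $\Delta F=\sigma X^{e+1}P_j-N\sigma X^eP_j=\sigma X^eP_{j+1}$, which vanishes at $N$.

(b) In lines 2, 5 and 7, each decrement of $u$ is paired with adding $P_j$ to $F$, and each increment with subtracting $P_j$. These calls contribute $\delta P_j$ in total.

Let $\alpha_e$ be the number of iterations of the loop in lines 5–8 during round $e$. In each such iteration, lines 6 and 8 contribute $(X^{e+1}-NX^e)P_j$. Including line 1, we get

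$$\Delta F=P_j\cdot\Big(\delta-X^k+(X-N)\sum_{e=0}^{k-1}\alpha_eX^e\Big).\tag{2}$$

Evaluating at $N$ gives the stated formula. The register has mass at most $N^k=N_{j+1}$, so $\delta\le N^k$.

Suppose $\delta=N^k$. Then the register starts as $(N^k,0,0)$ and ends with $u=0$. So $h=v+w$ equals $1$ after line 2 and equals $N^k$ at the end.

If round $e$ starts with value $h$, then $\alpha_e\le h$, and the round ends with value $h+(N-1)\alpha_e\le Nh$. There are $k$ rounds, so equality holds in each of them. Therefore $\alpha_e=N^{k-1-e}$, and each round ends with $w=0$. The register thus ends as $(0,N^k,0)$. Finally,

$$(X-N)\sum_{e=0}^{k-1}N^{k-1-e}X^e=X^k-N^k,$$

so (2) gives $\Delta F=0$. ∎

**Lemma 6.** In an infinite run, only finitely many invocations are inexact.

*Proof.* By (S3), every invocation in the run completes. We use induction on the level. Invocations of level $0$ are always exact.

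Suppose only finitely many invocations of level $j$ are inexact. Then Lemma 5 applies to all invocations of level $j+1$ from some point on. Each of these changes the integer $F(N_j)$ by at most $0$. Each inexact one changes it by at most $-1$, because $P_j(N_j)>0$.

By (S1), $F$ does not change between these invocations. Its coefficients lie in $[-H,H]$, so $F(N_j)$ is bounded below. Hence only finitely many of them are inexact. ∎

### 3.5 Exact executions exist

A register of level $j$ is *at rest* if it holds $(N_j,0,0)$.

**Lemma 7.** Suppose that $H=N_{k+1}$, that $F=0$, that all registers of level below $k$ are at rest, and that $(u,v,w)=(N_k,0,0)$. Then `Move_k(u,v,w)` has an exact execution that leaves all registers of level below $k$ at rest.

*Proof.* First allow the coefficient counters to become negative. Put $C_j=\prod_{i=1}^j(8N_i)$. We prove the following claim by induction on $j$.

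> Suppose all registers of level below $j$ are at rest and, in the case of a `Move`, its argument is $(N_j,0,0)$. Then a call of level $j$ has an exact execution that leaves those lower registers at rest and contains at most $C_j$ invocations of `Add_0`.

The case $j=0$ is trivial. For level $j+1$, write $N=N_j$. Run every loop as long as possible, and execute the calls of level $j$ by the induction hypothesis.

For $j\ge1$, each `Repeat_j` then takes its register through

$$(N,0,0),\ (0,N,0),\ (N,0,0),\ (0,N,0),\ (N,0,0).$$

So the hypothesis applies to both of its `Move` calls. It also applies to every call of `Add_j`, since these require nothing of the register of level $j$.

In `Move_{j+1}`, round $e$ takes $(v,w)$ from $(N^{k-1-e},0)$ to $(N^{k-e},0)$. The sum $v+w$ never exceeds $N^k$, so no decrement of $u$ blocks, and $\delta=N^k$. By Lemma 5, the executions of both procedures are exact.

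`Add_{j+1}` makes at most $N+3\le 8N^k$ calls of level $j$. `Move_{j+1}` makes at most

$$2+(2N+4)\frac{N^k-1}{N-1}\le 8N^k$$

such calls, since $N\ge2$. This proves the claim.

For $i\ge1$ we have $8N_i\le N_i^3$, and $\prod_{i=1}^kN_i\le N_k^2$. Hence $C_k\le N_k^6\le N_{k+1}=H$. We start from $F=0$, and each `Add_0` changes one coefficient by one. So the coefficient counters never actually become negative. ∎

### 3.6 Proof of Theorem 3

**Translation into a net.** Each counter is a place. The remaining data are *small variables*: the program counter, the parameters $\sigma,e$, the for-loop indices, and the return addresses.

A small variable $q$ with range $\{0,\dots,R\}$ is stored in two places, holding $q$ and $R-q$ tokens. One transition can test $q=i$ and set $q$ to $i'$, by consuming $(i,R-i)$ and producing $(i',R-i')$. One transition can also increment $q$, decrement it, or test $q>0$. Therefore the assignments $q:=i$, $q:=q'$ and $q:=q'+1$ take $O(1)$ transitions each, using the usual counter-machine routines and one scratch variable. These routines are deterministic and terminate.

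By (S1), at most one invocation per level is active. So $O(1)$ small variables per level suffice. A caller stores the parameters and the number of its call site. Returning uses one transition per call site. We keep one copy of the code of each procedure, except that `Move_k` has eight copies, one for each argument triple used.

The net has $O(k)$ places. Each stage of `Init` and each procedure of positive level has constant size. `Add_0` needs one transition for each of the $4k$ pairs $(\sigma,e)$, and a pass has size $O(\mu)$. So there are $O(k+\mu)$ transitions. Each has $O(1)$ arcs, except the one containing `Fill_{k+1}`, which has $O(k)$.

All weights and initial values are $O(k+\mu)$, with two kinds of exception. Each constant of $A$ occurs twice. In addition, $O(1)$ values are at most $n$; these come from the initial value of $a$ and from the index of `Repeat_0`. This gives the stated size and construction-time bounds.

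**(i) implies (ii).** Take the execution of `Init` from Lemma 4 that puts all registers at rest and gives $H=N_{k+1}$. In every pass, empty each $x_i$ in step 1, and then follow a computation of $A$ that accepts within $N_k$. No simulated update or clock tick blocks. Whenever `Zero(i)` is called, $x_i=0$. By Lemma 7, the call can be executed so that it restores all registers and leaves $F=0$. Thus infinitely many passes complete, and $\mathit{out}$ is unbounded.

**(ii) implies (iii).** This is König's lemma.

**(iii) implies (i).** By Lemma 4 and (S3), an infinite run completes infinitely many passes. By Lemma 6, one of them contains only exact invocations. In that pass, every `Zero(i)` starts and ends with $(\bar x_i,x_i,y_i)=(N_k,0,0)$. So the simulation starts with zero counters, and all its zero tests are correct. The masses bound the counters and the number of steps by $N_k$. Hence $A$ accepts within $N_k=n^{k^k}$.

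**Self-covering runs.** If $\alpha\beta$ is self-covering, then $\alpha\beta^\omega$ is an infinite run. It contains an exact `Move_k`, so the transition containing `Fill_k` fires exactly $N_k$ times in it. A transition that fires finitely often does not occur in $\beta$. Hence $|\alpha|\ge N_k$. ∎

## 4. Lower bounds

### The lower bounds of Theorem 1

Let $K\subseteq\{0,1\}^*$ belong to ESPACE. We use the standard simulation of Turing machines by counter machines [6]. The two halves of the tape are stored as numbers in a fixed base, and a third counter is used as scratch. Space $S$ is simulated with counter values and running time $2^{O(S)}$.

This gives a fixed three-counter machine with constants $\pm1$ and the following property. Let $\omega$ be a word of length $r\ge1$, and start the machine with the number whose binary expansion is $1\omega$ in its first counter. Then it accepts if and only if $\omega\in K$, and in that case within $2^{2^{O(r)}}$.

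We load this number in one of two ways.

- *Binary version:* use one instruction. Then $\mu=O(1)$ and $\lambda=O(r)$.
- *Unary version:* use $r$ doublings and at most $r+1$ increments. Then $\mu=O(r)$, all constants are $\pm1$, and loading takes $O(2^r)$ steps.

In both cases there is a constant $C$ such that the machine, if it accepts at all, accepts within $2^{2^{Cr}}$.

Apply Theorem 3 with $n=2$ and the least power of two $k\ge8$ such that $k\log k\ge Cr$. Then $k\log k=O(r)$. The net is unbounded, and equivalently non-terminating, if and only if $\omega\in K$. It is computed in polynomial time and satisfies

$$d\log d=O(r),\qquad L=O(r)\ \text{(binary version)},\qquad L=O(r^2)\ \text{(unary version)}.$$

ESPACE is closed under complement, so the binary version proves the hardness in Theorem 1(3).

By the space hierarchy theorem, choose $K\in\mathrm{DSPACE}(2^r)\setminus\mathrm{DSPACE}(2^{r/2})$. Suppose one of the three problems were decidable in nondeterministic space $2^{\varepsilon d\log d}L^{O(1)}$ on unary nets, or in space $2^{\varepsilon L}$ on binary nets. If $\varepsilon$ is small enough, depending only on $K$, then $K$ or its complement would lie in $\mathrm{NSPACE}(2^{r/4})$. Savitch's theorem would give $K\in\mathrm{DSPACE}(2^{r/2})$, a contradiction. ∎

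### Proof of Theorem 2

Let $k$ be the largest power of two with $\kappa k\le d$. Then $k>d/(2\kappa)$. So there is an absolute $\varepsilon>0$ such that $k^{k/2}\ge2^{\varepsilon d\log d}$ for all large $d$.

(1) Apply Theorem 3 to a machine that accepts immediately. The net is unbounded. For all large $n$, its unary length satisfies $n\le L\le n^2$. Every self-covering run has length at least

$$n^{k^k}\ge L^{k^k/2}\ge L^{k^{k/2}}.$$

(2) ETH [8] states that, for some $\gamma>0$, 3-SAT with $r$ variables cannot be solved in time $O(2^{\gamma r})$. Given a formula with $r$ variables and $O(r^3)$ clauses, build a three-counter machine of size $r^{O(1)}$, with constants $\pm1$, as follows.

The machine guesses an assignment as an $r$-bit number in $x_1$. For each clause it guesses a literal, copies $x_1$ to $x_2$, checks the relevant bit by repeated halving, and clears $x_2$. It accepts if and only if the formula is satisfiable. In that case it accepts within $r^{O(1)}2^r$, which is at most $2^{2r}$ for large $r$.

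Apply Theorem 3 with $n=2^{\lceil 2r/k^k\rceil}$. For fixed $k$, the unary length of the net is at most $r^{O(1)}2^{2r/k^k}$. An algorithm running in time $O(L^{k^{k/2}})$ would therefore solve 3-SAT in time $r^{O(1)}2^{2r/k^{k/2}}$. This contradicts ETH once $k^{k/2}>2/\gamma$. ∎

## 5. Upper bounds for recursive Petri nets

We reduce each problem, in polynomial space, to VASS questions of polynomial size and dimension at most $d+1$. As in [5, 7], we summarise a child thread by whether it can return.

### 5.1 The behaviour of one thread

Call a state *closable* if it can reach the empty state. Let $\mathit{Ret}$ be the set of abstract transitions $t$ for which the one-thread state with marking $\Omega(t)$ is closable.

For a set $R$ of abstract transitions, let $\mathcal M_R$ be the Petri net on $P$ with these transitions:

- all elementary transitions;
- for each abstract $t$, a transition $t^\circ$ that consumes $W^-(t)$ and produces nothing;
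- for each $t\in R$, a transition $t^\bullet$ that consumes $W^-(t)$ and produces $W^+(t)$.

Put $\mathcal M=\mathcal M_{\mathit{Ret}}$.

Until it is deleted, a subtree evolves independently of the rest of the state. It affects the rest only when its root fires a cut. The next lemma therefore applies to any thread, from the initial state or from the moment of its creation.

**Lemma 8.** Let $v$ be the root of a state $s$, and let $C$ be a set of children of $v$ whose subtrees are closable. Let $m_{v,C}$ be the marking of $v$ plus the labels of the edges from $v$ to $C$.

(a) *Projection.* Take a finite or infinite run from $s$ in which no original child of $v$ outside $C$ fires a cut. List the non-cut firings of $v$. Write an abstract firing $t$ as $t^\bullet$ if the child it creates fires a cut in this run, and as $t^\circ$ otherwise. The list is a run of $\mathcal M$ from $m_{v,C}$. As long as $v$ exists, its marking is at most the corresponding marking of that run.

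(b) *Lifting.* Every run of $\mathcal M$ from $m_{v,C}$ is realised by a run from $s$ that first closes the subtrees in $C$ and then takes $v$ through the same markings. Each $t^\circ$ leaves a new, untouched child with marking $\Omega(t)$. The original subtrees outside $C$ are untouched.

*Proof.* (a) If a child created by $t$ fires a cut, then $t\in\mathit{Ret}$, so $t^\bullet$ exists. The listed run consumes the same tokens as $v$, and it receives all returned tokens no later than $v$ does.

(b) Close the subtrees in $C$. Then replace each $t^\circ$ by $t$, and each $t^\bullet$ by $t$ followed by a closing run of the new child. ∎

**Computing $\mathit{Ret}$.** Let $R_0=\emptyset$. Let $R_{i+1}$ consist of the abstract $t$ such that $\mathcal M_{R_i}$, started at $\Omega(t)$, covers $W^-(t')$ for some cut transition $t'$. This sequence is increasing, so it stabilises within $L$ rounds. By lifting, its limit is contained in $\mathit{Ret}$.

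Conversely, each $t\in\mathit{Ret}$ lies in the limit, by induction on the length of a shortest closing run. Indeed, the projection of that run uses $\bullet$-transitions only for abstract transitions with strictly shorter closing runs.

**Initial subtrees.** For a thread $v$ of $s_0$, let $C(v)$ be the set of its children with closable subtrees. By Lemma 8, the subtree of $v$ is closable if and only if $\mathcal M$, started at $m_{v,C(v)}$, covers $W^-(t')$ for some cut transition $t'$. So the sets $C(v)$ can be computed bottom-up.

**Types.** The *type* of an initial thread is the thread itself. The type of any other thread is the abstract transition that created it. Put $m(v)=m_{v,C(v)}$ for initial threads, and $m(t)=\Omega(t)$ for abstract transitions.

Draw an edge from a type $\xi$ to an abstract transition $t$ if $\mathcal M$ covers $W^-(t)$ from $m(\xi)$. Let $G$ be the part of this graph reachable from the initial threads.

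By projection, a thread of type $\xi$ can create a child of type $t$ only if $\xi\to t$ is an edge. So every type that occurs in a run lies in $G$. Conversely, let $\xi\in G$. Lifting along a path to $\xi$ gives a reachable state containing a thread with marking exactly $m(\xi)$. If $\xi$ is a transition, this thread is newly created.

All of these data are computed with polynomially many coverability queries in dimension $d$. By Fact A, this takes space $2^{O(d)}L^{O(1)}$.

### 5.2 Termination, boundedness and finiteness

Let $\mathcal M^+$ be $\mathcal M$ with one extra place, initially empty, that counts the firings of $\circ$-transitions.

**Lemma 9.**

1. The RPN is unbounded if and only if $\mathcal M$ is unbounded from $m(\xi)$ for some $\xi\in G$.
2. It has an infinite run if and only if $G$ has a cycle or $\mathcal M$ has an infinite run from $m(\xi)$ for some $\xi\in G$.
3. It has infinitely many reachable states if and only if $G$ has a cycle or $\mathcal M^+$ is unbounded from $m(\xi)$ for some $\xi\in G$.

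*Proof.* The "if" directions follow by lifting. In particular, a cycle of $G$ lifts to an infinite run of unbounded depth. Unboundedness of the extra place lifts to unboundedly many children of one thread.

The "only if" direction of (1) follows by projection, since there are finitely many types.

For (2) and (3), suppose $G$ is acyclic. The types along any branch are then distinct, so the depth is at most the number of vertices of $G$.

If $\mathcal M$ terminates from every $m(\xi)$, then by projection every thread fires finitely often in any run. So every thread has finitely many children over the whole run. Since the depth is bounded, the run involves finitely many threads and is finite.

If $\mathcal M^+$ is bounded from every $m(\xi)$, take a run to any reachable state and project it onto each surviving thread. The surviving children created by that thread correspond to its $\circ$-firings. So markings and degrees are uniformly bounded. The depth is bounded too, and edge labels come from a finite set. Hence there are finitely many reachable states. ∎

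By Fact B, these conditions can be checked in space $2^{O(d\log d)}L^{O(1)}$. This completes Theorem 1(1).

### 5.3 Coverability

The empty target is always covered, so let $s_f$ be nonempty. A *typing* is a map $\theta$ from the threads of $s_f$ to the vertices of $G$ that satisfies three conditions.

- **(T1)** No initial thread is the image of two threads.
- **(T2)** For each edge $x\to y$ of $s_f$, with label $m$, one of the following holds:
  - $\theta(y)$ is an abstract transition with $W^+(\theta(y))\ge m$;
  - $\theta(x)\to\theta(y)$ is an edge of $s_0$ with label at least $m$.
- **(T3)** For each thread $x$ of $s_f$, the net $\mathcal M$ has a run from $m_x$ that ends at or above the marking of $x$. This run fires each $t^\circ$ at least as many times as $x$ has children $y$ with $\theta(y)=t$.

In (T3), $m_x=\Omega(t)$ if $\theta(x)$ is a transition $t$. If $\theta(x)$ is an initial thread $v$, then $m_x=m_{v,C}$, where

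$$C=C(v)\setminus\{\theta(y):y\text{ is a child of }x\}.$$

**Lemma 10.** The state $s_f$ is coverable if and only if a typing exists.

*Proof.* Given a covering run and an embedding $f$, let $\theta(x)$ be the type of $f(x)$. Conditions (T1) and (T2) are immediate. The images of the children of $x$ survive, so they fire no cut. Projecting onto $f(x)$ therefore gives (T3).

Conversely, let $\theta$ be a typing. If the root of $s_f$ is mapped to an initial thread, assign that thread to the root. Otherwise, create a new thread of the required type by lifting a path of $G$, and assign it to the root.

Now process $s_f$ top-down. When $x$ is processed, the subtree of its assigned thread is still untouched. Lift the run from (T3) in that thread. By Lemma 8(b) and (T1)–(T3), the thread ends with a large enough marking. It also has distinct untouched children of the required types, with large enough edge labels. Assign these to the children of $x$.

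No assigned thread fires a cut, so later steps do not affect threads already processed. The final assignment is an embedding. ∎

All maps $\theta$ can be enumerated in polynomial space. To check (T3), enumerate the orders in which the at most $L$ required firings can occur. For a fixed order, record in a control state how many of them have been performed. This is a coverability query for a VASS of dimension $d$ and polynomial size.

Fact A gives total space $2^{O(d)}L^{O(1)}$, which proves Theorem 1(2). The upper bounds of Theorem 1(3) follow from parts (1) and (2) together with the estimates (1) of Section 2. This completes the proof of Theorem 1. ∎
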